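\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\setlist[enumerate]{label=\textup{(\alph*)}}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\rul}[2]{\langle #1,#2\rangle}

\title{On the Structure of Strategically Simple Voting Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We classify the strategically simple voting mechanisms for any number of agents and alternatives, answering a question of B\"orgers and Li. With four or more possible outcomes, every such mechanism is a delegation mechanism.
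\end{abstract}

\section{Introduction}

A voter who wants to use her ballot well must usually predict how others will vote, which depends on what they predict about her, and so on. Laboratory subjects seldom carry such reasoning beyond a few steps \citep{nagel1995,alaoui2016}. Dominant-strategy mechanisms remove the need for it. But when preferences are unrestricted and at least three outcomes are possible, the only dominant-strategy mechanisms are dictatorships \citep{gibbard1973,satterthwaite1975}.

What more can the designer do if agents are able to think about each other a little? \citet{borgers2019} call a mechanism \textit{strategically simple} if every agent can find an optimal strategy using only her belief about the others' preferences, together with the assumption that they avoid weakly dominated strategies. In such a mechanism, nobody needs to form beliefs about beliefs.\footnote{Strategic simplicity weakens strategy-proofness. Other notions of simplicity strengthen it \citep{li2017,pycia2023}, and so cannot escape the Gibbard--Satterthwaite theorem. See \citet{li2024} for a survey.}

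One way to achieve this is \textit{delegation}. A distinguished agent selects a strategy-proof rule from a list, and the remaining agents then play that rule. For example, a chair may nominate two candidates for a majority vote. The chair must estimate the voters' preferences, and the voters need not estimate anything.

Is delegation the only way? B\"orgers and Li proved that a mechanism is strategically simple exactly when it is a \textit{local dictatorship}: at each preference profile, at most one agent's choice among her undominated strategies affects the outcome. If that agent is the same at every profile, we have a delegation mechanism. Otherwise, they say that the mechanism is of \textit{type~2}. For two agents and three alternatives, they showed that there are exactly two mechanisms of type~2, one of which treats the agents symmetrically. They left the characterization for other voting environments as an open question.\footnote{See \citet[Proposition~3]{borgers2019}. They also showed that there are no mechanisms of type~2 in their bilateral trade environment.}

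We answer this question for every number of agents and every number of alternatives. Our main result is that with four or more possible outcomes, there are no mechanisms of type~2. Delegation is thus to strategic simplicity what dictatorship is to strategy-proofness.

The proof rests on a graph that records how two agents settle their disagreements. Each vertex is a pair of alternatives $(x,y)$, such that the first agent wants $x$, the second wants $y$, and each can block the other. We show that at every vertex exactly one agent \textit{leads}, meaning that she faces a real decision about whether to make the other's favorite available. We then show that adjacent vertices have the same leader. With four or more alternatives the graph is connected, so one agent leads everywhere.

To handle many agents, we use the fact that local dictatorship is inherited when a group of agents is merged into one. We show that if two agents each sometimes lack a dominant strategy, then each of them leads everywhere against the coalition of all the others. These two conclusions are incompatible.

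With three alternatives the graph can be disconnected, and we determine exactly what this permits. Every mechanism of type~2 has a status quo that two distinguished agents can each impose, while the remaining agents vote on a single binary question. These mechanisms form one explicit family. It contains the two examples of B\"orgers and Li, and has further members whenever there is a third agent.

With two alternatives there is more freedom. The designer can divide the vote profiles among several delegates, provided that profiles assigned to different delegates are incomparable. We prove that every strategically simple mechanism with two outcomes arises in this way.

One consequence is that the symmetric example of B\"orgers and Li is unique. It is the only anonymous, strategically simple mechanism with more than two outcomes.

\section{Model and primitives}

There is a set of agents $N=\{1,\dots,n\}$, with $n\geq 2$, and a finite set of alternatives $A$. A \textbf{preference} is a linear order on $A$, and every preference is possible for every agent. We write $P=xy\cdots$ to say that $P$ ranks $x$ first and $y$ second, and $P=x\cdots y$ to say that $P$ ranks $x$ first and $y$ last. A profile of preferences is denoted $R=(R_i)_{i\in N}$.

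\subsection{Definition of mechanisms}

A \textbf{mechanism} consists of finite strategy sets $S_i$ and an outcome function $g:\prod_i S_i\to A$. Alternatives that are never chosen play no role, so we take $g$ to be onto.

Strategy $s_i'$ \textbf{covers} $s_i$ at $P$ if $g(s_i',s_{-i})\succeq_P g(s_i,s_{-i})$ for all $s_{-i}$. Two strategies are \textbf{duplicates} if they always yield the same outcome. A strategy is \textbf{undominated} at $P$ if it is covered only by itself and its duplicates, and \textbf{dominant} at $P$ if it covers every strategy. Let $D_i(P)$ be the set of $i$'s undominated strategies at $P$. We write $D(R)=\prod_i D_i(R_i)$, and similarly $D(R_C)$ for a set of agents $C$.

Following \citet{borgers2019}, we study \textbf{reduced} mechanisms. These have no duplicate strategies, and each of their strategies is undominated at some preference.\footnote{B\"orgers and Li ask that each strategy be undominated by \textit{mixed} strategies for some utility function. This is equivalent. Given $s_i\in D_i(P)$, assign utility $-L^r$ to the alternative of rank $r$, where $L>|S_i|$. A mixture of the other strategies puts weight at least $1/|S_i|$ on one of them. That strategy is strictly worse than $s_i$ against some $s_{-i}$, and then so is the mixture.} Two mechanisms are \textbf{equivalent} if they coincide after duplicates are identified and strategies are renamed.

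\subsection{Strategic simplicity}

A utility function is an injective map $u_i:A\to\mathbb{R}$. Let $\mu$ be a probability distribution over the utility functions of the agents other than $i$. A distribution over their strategies is \textbf{compatible} with $\mu$ if it can be coupled with $\mu$ so that, almost surely, no $s_j$ is weakly dominated by a pure or mixed strategy given $u_j$.

\begin{definition}[\citealp{borgers2019}]
  A mechanism is \textbf{strategically simple} if for every $i$, $u_i$, and $\mu$, some strategy that is not weakly dominated given $u_i$ is a best reply to every distribution compatible with $\mu$.
\end{definition}

We use this definition only through an ordinal characterization. Say that agent $i$ is \textbf{active} at $R$ if two elements of $D(R)$ that differ only in $i$'s strategy yield different outcomes.

\begin{fact}[{\citealp[Theorem~1]{borgers2019}}]\label{fact:BL}
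  A reduced mechanism is strategically simple if and only if for every $R$, the restriction of $g$ to $D(R)$ is a function of one agent's strategy. Equivalently, at most one agent is active at each profile.
\end{fact}

In a reduced mechanism, agent $i$ is \textbf{undecided} at $P$ if $|D_i(P)|\geq 2$, that is, if she has no dominant strategy. She is \textbf{strategic} if she is undecided at some preference. Two distinct strategies in $D_i(P)$ yield different outcomes against some $s_{-i}$, and $s_{-i}$ belongs to $D(R_{-i})$ for some $R_{-i}$. Hence an agent is strategic if and only if she is active at some profile.

\begin{definition}
  A reduced mechanism is a \textbf{delegation mechanism} if at most one agent is strategic. It is of \textbf{type 2} if it is strategically simple and at least two agents are strategic.
\end{definition}

By Fact~\ref{fact:BL}, every delegation mechanism is strategically simple.

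A \textbf{rule} for a set of agents maps their preference profiles to alternatives. It is \textbf{strategy-proof} if no agent ever gains by misreporting.

\begin{fact}[\citealp{gibbard1973,satterthwaite1975}]\label{fact:GS}
  If a strategy-proof rule takes at least three values, then some agent always obtains her favorite among those values.
\end{fact}

Thus each strategy of a delegate either lets one other agent choose from a set of alternatives, or calls a strategy-proof vote over at most two alternatives.

\section{A graph for local dictatorships}\label{sec:graph}

In this section we attach a graph to each two-agent mechanism, and show that the same agent leads throughout each connected component. We will apply this to coalitions, so we work in a class that is closed under merging agents.\footnote{Merging agents and tracking their menus are standard devices in proofs of the Gibbard--Satterthwaite theorem \citep{barbera1990,sen2001}, and \citet{borgers2019} also use menus to study local dictatorships. Condition (C) below is essentially the boundedness condition of \citet{jackson1992}.}

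\begin{definition}
  A \textbf{system} is a mechanism, not necessarily reduced, together with sets $D_i(P)\subseteq S_i$ for every $i$ and $P$, such that:
  \begin{itemize}
  \item[(C)] every strategy of $i$ is covered at $P$ by some element of $D_i(P)$;
  \item[(L)] at most one agent is active at each profile, where activity is defined from these sets.
  \end{itemize}
\end{definition}

A reduced, strategically simple mechanism is a system when equipped with its undominated strategies. To \textbf{merge} a nonempty set of agents $C$, we replace them by one agent with strategy set $\prod_{i\in C}S_i$ and with $D_C(P)=\prod_{i\in C}D_i(P)$. The result is again a system. Condition (C) follows by replacing the members' strategies one at a time. Condition (L) follows because a merged agent is active only if one of her members is.

For a set of agents $C$, the \textbf{range} of $s_C$ is $\ran(s_C)=\{g(s_C,s_{-C})\mid s_{-C}\in S_{-C}\}$. We say that $s_C$ \textbf{forces} $x$ if $\ran(s_C)=\{x\}$. The \textbf{menu} of agent $i$ against $s_{-i}$ is $M_i(s_{-i})=\ran(s_{-i})$. An alternative \textbf{occurs} at $R$ if it lies in $g(D(R))$. When $i$ is active at $R$, the outcome on $D(R)$ depends only on $s_i$, so we may speak of the outcome that $s_i$ yields at $R$.

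\begin{lemma}\label{lem:basic}
  The following hold in every system, at every profile $R$.
  \begin{enumerate}
  \item If $x\in\ran(s_C)$ and every agent outside $C$ ranks $x$ first within $\ran(s_C)$, then $g(s_C,s_{-C})=x$ for some $s_{-C}\in D(R_{-C})$.
  \item If $j$ is inactive at $R$, then for every $s\in D(R)$, $g(s)$ is the $R_j$-best element of $M_j(s_{-j})$.
  \item Suppose $s_{-j},s'_{-j}\in D(R_{-j})$ differ only in the strategy of $i$. If $M_j(s_{-j})$ and $M_j(s'_{-j})$ have different $R_j$-best elements, then $i$ is active at $R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), start from strategies that yield $x$, and use (C) to replace those of the agents outside $C$ one at a time. Each replacement keeps the outcome in $\ran(s_C)$ and weakly improves it for the agent concerned, so the outcome remains $x$. For (b), part (a) shows that some element of $D_j(R_j)$ attains the best element of the menu, and since $j$ is inactive they all do. For (c), the better of the two best elements lies in only one of the menus. By (a), some element of $D_j(R_j)$ attains it there, and that strategy yields a different outcome against the other profile.
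\end{proof}

The next lemma says that a third party cannot, by changing her preference, transfer control from one agent to another.

\begin{lemma}\label{lem:transfer}
  Fix an agent $j$ and preferences $R_{-j}$. At most one agent other than $j$ is active at some profile of the form $(R_j,R_{-j})$.
\end{lemma}

\begin{proof}
  Suppose $i\neq j$ is active at such a profile. By Lemma~\ref{lem:basic}(b), two elements of $D(R_{-j})$ that differ only in $i$'s strategy give $j$ different menus. Let $x$ lie in exactly one of them. By Lemma~\ref{lem:basic}(c), $i$ is active for every $R_j=x\cdots$. So for every such $R_j$, as $s_{-j}$ varies over $D(R_{-j})$, the $R_j$-best element of $M_j(s_{-j})$ depends only on $s_i$.

  This has two consequences. First, whether $x$ is on $j$'s menu is a nonconstant function of $s_i$ alone. Second, fix $s_i\in D_i(R_i)$ for which $x$ is off the menu. Taking $R_j=xy\cdots$ for each $y\neq x$ shows that the whole menu is then independent of the remaining strategies. If another agent $k\neq j$ were active at some $(R_j,R_{-j})$, the first consequence for $k$ would contradict the second consequence for $i$.
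\end{proof}

We now name the alternatives whose availability is at stake in an agent's decision. Let
\[
  Y_i(P)=\bigcup_{s_i\in D_i(P)}\ran(s_i)\ \setminus\bigcap_{s_i\in D_i(P)}\ran(s_i).
\]
Let $V_i$ be the set of alternatives that $i$ can \textbf{veto}, meaning that they are missing from the range of some $s_i\in S_i$. Clearly $Y_i(P)\subseteq V_i$. Agent $i$ \textbf{separates $x$ from $y$} if the range of some $s_i\in S_i$ contains $x$ but not $y$.

\begin{lemma}\label{lem:Y}
  Suppose $y\in Y_i(R_i)$ and every other agent ranks $y$ first at $R$. Then $i$ is active at $R$, and every $s_i\in D_i(R_i)$ with $y\in\ran(s_i)$ yields $y$. In particular, $y\in M_i(s_{-i})$ for all $s_{-i}\in D(R_{-i})$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:basic}(a), each such $s_i$ yields $y$ against some element of $D(R_{-i})$. Another strategy in $D_i(R_i)$ never yields $y$. So $i$ is active, and by (L) the outcome depends only on her strategy.
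\end{proof}

For the rest of this section, we consider a system with two agents. We call agent 1's strategies rows and agent 2's strategies columns, and we denote their preferences by $P$ and $Q$. Each statement also holds with the agents exchanged.

\begin{lemma}\label{lem:tight}
  Agent 2 can force $y$ if and only if $y\notin V_1$.
\end{lemma}

\begin{proof}
  If a column forces $y$, then $y$ is in the range of every row. Conversely, let $y\notin V_1$, let $P$ rank $y$ last, and let $Q$ rank $y$ first. By Lemma~\ref{lem:basic}(a), every row yields $y$ against some column in $D_2(Q)$. Agent 1 is therefore inactive at $(P,Q)$, since otherwise the outcome would depend only on the row and would always be $y$. Take $(s,t)\in D(P,Q)$ with $g(s,t)=y$. By Lemma~\ref{lem:basic}(b), $y$ is the $P$-best element of $\ran(t)$, so $t$ forces $y$.
\end{proof}

\begin{definition}
  A \textbf{cell} is a pair $(x,y)\in V_2\times V_1$ with $x\neq y$. The \textbf{conflict graph} has the cells as vertices, and joins two cells if they agree in one coordinate. Agent 1 \textbf{leads} at $(x,y)$ if $y\in Y_1(P)$ for some $P=x\cdots$. Agent 2 \textbf{leads} at $(x,y)$ if $x\in Y_2(Q)$ for some $Q=y\cdots$.
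\end{definition}

\begin{lemma}\label{lem:leader}
  At each cell $(x,y)$, exactly one agent leads. Suppose it is agent 1.
  \begin{enumerate}
  \item If she separates $x$ from $y$, then $y\in Y_1(P)$ for every $P=xy\cdots$.
  \item If she does not, then $x,y\in Y_1(P)$ for every $P=x\cdots y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If both agents led, Lemma~\ref{lem:Y} would make both active at the same profile. So at most one leads.

  Suppose agent 1 does not separate $x$ from $y$, and let $P=x\cdots y$. Some row omits $y$. A row in $D_1(P)$ that covers it also omits $y$, and hence omits $x$. Some row has $x$ in its range. A row in $D_1(P)$ that covers it also has $x$ in its range, and hence $y$. So $x,y\in Y_1(P)$ and agent 1 leads. Symmetrically, agent 2 leads if she does not separate $y$ from $x$.

  Now suppose agent 1 separates $x$ from $y$. Start from a row whose range contains $x$ but not $y$, and apply Lemma~\ref{lem:basic}(a) first to agent 2 and then to agent 1. This shows that
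  \begin{equation}\label{eq:occurs}
    x \text{ occurs at } (P,Q) \text{ whenever } P=x\cdots \text{ and } Q=yx\cdots.
  \end{equation}
  It remains to treat the case in which agent 2 also separates $y$ from $x$. Take any $P=xy\cdots$ and $Q=yx\cdots$. By \eqref{eq:occurs} and its mirror image, both $x$ and $y$ occur at $(P,Q)$, so some agent is active. If it is agent 1, then by Lemma~\ref{lem:basic}(b) a row that yields $x$ omits $y$, so $y\in Y_1(P)$. If it is agent 2, then likewise $x\in Y_2(Q)$. Thus some agent leads. If agent 1 leads, then agent 2 does not, so the first possibility holds for every $P=xy\cdots$.
\end{proof}

\begin{lemma}\label{lem:adjacent}
  Adjacent cells have the same leader.
\end{lemma}

\begin{proof}
  By symmetry, it suffices to rule out that agent 1 leads at $(x,y)$ while agent 2 leads at $(z,y)$, with $z\neq x$. Suppose this happens.

  Since agent 1 leads at $(x,y)$, Lemma~\ref{lem:Y} shows that for every $Q=y\cdots$, every column in $D_2(Q)$ has $y$ in its range. So $y\notin Y_2(Q)$, which excludes case (b) of Lemma~\ref{lem:leader} for agent 2 at $(z,y)$. Fix $Q=yz\cdots x$. By case (a), $z\in Y_2(Q)$.

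  Since $x\in V_2$ and $Q$ ranks $x$ last, some column in $D_2(Q)$ omits $x$. Since agent 2 does not lead at $(x,y)$, they all omit $x$. Hence, for every $P=xz\cdots$, the $P$-best element of $\ran(t)$ is $z$ for some but not all $t\in D_2(Q)$. By Lemma~\ref{lem:basic}(c), agent 2 is active at $(P,Q)$. So agent 1 is inactive, and Lemma~\ref{lem:Y} gives
  \begin{equation}\label{eq:notY}
    y\notin Y_1(P)\quad\text{for every } P=xz\cdots.
  \end{equation}

  If agent 1 does not separate $x$ from $y$, then \eqref{eq:notY} contradicts Lemma~\ref{lem:leader}(b) at $P=xz\cdots y$.

  Suppose she does, and let $P=xzy\cdots$. Some column in $D_2(Q)$ omits $z$. Its range also omits $x$ and contains $y$, so some row in $D_1(P)$ yields $y$ against it. By \eqref{eq:notY}, every row in $D_1(P)$ has $y$ in its range. Now let $Q'=yx\cdots$. By \eqref{eq:occurs}, $x$ occurs at $(P,Q')$, although $y$ is on agent 2's menu. By Lemma~\ref{lem:basic}(b), agent 2 is active there. Agent 1 is then inactive, and obtains $x$ against every column in $D_2(Q')$ whose range contains $x$. Since the outcome is not constant, $x\in Y_2(Q')$. So agent 2 leads at $(x,y)$, a contradiction.
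\end{proof}

\begin{lemma}\label{lem:connected}
  Let $X$ and $X'$ be sets. Any two elements of $\{(x,y)\in X\times X'\mid x\neq y\}$ are connected within this set by changes of one coordinate at a time, unless $X=X'$ and $|X|=2$.
\end{lemma}

\begin{proof}
  Take $(x,y)$ and $(x',y')$. We can pass through $(x,y')$ if $x\neq y'$, and through $(x',y)$ if $x'\neq y$. Otherwise the pairs are $(x,y)$ and $(y,x)$. If $X$ has a third element $z$, we pass through $(z,y)$ and $(z,x)$. If $X'$ has one, we pass through $(x,z)$ and $(y,z)$.
\end{proof}

\begin{theorem}\label{thm:graph}
  In a two-agent system with $|A|\geq 3$, the same agent leads at every cell, unless $A=\{a,b,c\}$, both agents can force $a$, and $V_1=V_2=\{b,c\}$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:leader}--\ref{lem:connected}, the leader is constant unless $V_1=V_2=\{b,c\}$ for some distinct $b$ and $c$. In that case, by Lemma~\ref{lem:tight}, both agents can force every other alternative. Two agents cannot force different alternatives, so there is only one other alternative.
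\end{proof}

\section{A characterization for four or more alternatives}\label{sec:four}

We return to reduced mechanisms with any number of agents.

\begin{theorem}\label{thm:four}
  A reduced mechanism with $|A|\geq 4$ is strategically simple if and only if it is a delegation mechanism.
\end{theorem}

Theorem~\ref{thm:graph} does not yield this directly. Merging the opponents of an agent discards the profiles at which they disagree, and her decision may matter only at those profiles. This happens, for instance, when she chooses which of two other agents gets to pick the outcome. Such strategies have the same range, so we first study pairs of strategies with the same range.

Throughout this section, we fix a reduced, strategically simple mechanism with $|A|\geq 3$, and $D_i(P)$ denotes the set of undominated strategies.

\begin{lemma}\label{lem:equal}
  Let $s$ and $s'$ be distinct elements of $D_i(P)$ with the same range $X$.
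  \begin{enumerate}
  \item Suppose $|X|\geq 3$. Then there are distinct agents $k,j\neq i$ such that $k$ can force any element of $X$ when $i$ plays $s$, and $j$ can force any element of $X$ when $i$ plays $s'$. Moreover, no agent other than $i$ is active at any profile with $R_i=P$.
  \item Whatever the size of $X$, no agent other than $i$ is active at a profile with $R_i=P$ at which all the other agents have the same preference.
  \end{enumerate}
\end{lemma}

\begin{proof}
  All profiles in this proof have $R_i=P$. Since the mechanism is reduced, there is a profile at which $i$ is active and $s$ and $s'$ yield different outcomes. In particular, $|X|\geq 2$.

  We prove (a) in four steps. Let $K$ and $J$ be nonempty sets that partition $N\setminus\{i\}$, and let $y\neq z$. Call $(K,J,y,z)$ a \textbf{split} if, for some $Q_K=yz\cdots$ common to $K$ and some $Q_J=zy\cdots$ common to $J$, agent $i$ is active at $(P,Q_K,Q_J)$, $s$ yields $y$, and $s'$ yields $z$.

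  \textit{Step 1. Suppose $i$ is active at $R$, where $s$ yields $y$ and $s'$ yields $z\neq y$. Let $K$ consist of the agents other than $i$ who prefer $y$ to $z$, and $J$ of those who prefer $z$ to $y$. Then $(K,J,y,z)$ is a split.}

  Take $h\neq i$ and fix undominated strategies for the agents other than $h$ and $i$. By Lemma~\ref{lem:basic}(b), the best elements of $h$'s menus against $s$ and $s'$ are $y$ and $z$. They remain so under any preference that puts $y$ and $z$ in the top two places and orders them as $R_h$ does. After such a change, Lemma~\ref{lem:basic}(b,c) shows that $i$ is still active, with the same two outcomes. We make this change for each agent in turn. If $K$ were empty, all agents other than $i$ would now rank $z$ first, and $s$ would yield $z$ by Lemma~\ref{lem:basic}(a). So $K$ is nonempty, and likewise $J$.

  \textit{Step 2. If $(K,J,y,z)$ is a split, then $K$ can force $y$ when $i$ plays $s$, and $J$ can force $z$ when $i$ plays $s'$.}

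  Merge $K$, merge $J$, and fix $t_K\in D_K(Q_K)$. Since $J$ is inactive, $z\notin M_J(s,t_K)$, whereas $z\in M_J(s',t_K)$. Suppose $M_J(s,t_K)$ contains some $w\neq y$, and let $Q'_J=zw\cdots$. By Lemma~\ref{lem:basic}(b,c), $i$ is active at $(P,Q_K,Q'_J)$ and $s$ yields $w$. Agent $K$ is inactive there and prefers $z$ to $w$, so $z\notin M_K(s,t_J)$ for all $t_J\in D_J(Q'_J)$. But $z\in\ran(s)$ and $Q'_J$ ranks $z$ first, so this contradicts (C). Hence $M_J(s,t_K)=\{y\}$. The claim about $J$ is symmetric.

  \textit{Step 3. If $(K,J,y,z)$ is a split, then $K$ can force any element of $X$ when $i$ plays $s$, and $J$ can force any element of $X$ when $i$ plays $s'$.}

  Take $w\in X\setminus\{y,z\}$, and let $Q'_K=wy\cdots$ and $Q'_J=zw\cdots$. By Step 2 and (C), there are $t_K\in D_K(Q'_K)$ and $t_J\in D_J(Q'_J)$ with $\ran(s,t_K)\subseteq\{w,y\}$ and $\ran(s',t_J)=\{z\}$. So $i$ is active at $(P,Q'_K,Q'_J)$, $s'$ yields $z$, and $s$ yields $w$ or $y$. Since $w\in\ran(s)$, (C) gives $t'_K\in D_K(Q'_K)$ with $w\in M_J(s,t'_K)$. Agent $J$ is inactive and prefers $w$ to $y$, so $s$ yields $w$. By Step 1, $(K,J,w,z)$ is a split. Symmetrically, so is $(K,J,y,w)$. By Lemma~\ref{lem:connected}, every pair of distinct elements of $X$ forms a split with $K$ and $J$, and Step 2 applies.

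  \textit{Step 4. There is a split with $|K|=1$.}

  Take any split $(K,J,y,z)$, with preferences $Q_K$ and $Q_J$. Choose $t_J\in D_J(Q_J)$ such that $(s',t_J)$ forces $z$. Now let the members of $K$ have arbitrary preferences $R_K$. None of them is active at $(P,R_K,Q_J)$, since otherwise the outcome would be independent of the strategies of $i$ and $J$, and so would always be $z$. Hence $g(s,t_K,t_J)$ takes a single value $f(R_K)$ as $t_K$ varies over $D(R_K)$.

  The rule $f$ is strategy-proof by Lemma~\ref{lem:basic}(b). By Step 3 and Lemma~\ref{lem:basic}(a), its set of values is $X$. By Fact~\ref{fact:GS}, it always selects the favorite in $X$ of some $k\in K$. Give $k$ the preference $Q_K$, and all other agents except $i$ the preference $Q_J$. Against $t_J$ and undominated strategies of $K$, strategy $s$ gives $y$ and strategy $s'$ gives $z$. So $(\{k\},N\setminus\{i,k\},y,z)$ is a split.

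  We now finish (a). By Steps 3 and 4, some agent $k$ can force any element of $X$ when $i$ plays $s$. Symmetrically, some agent $j$ can do so when $i$ plays $s'$. We have $j\neq k$, because $N\setminus\{i,k\}$ can also force any element of $X$ when $i$ plays $s'$. Suppose $h\neq i$ is active at $R$. Then $h$ differs from $j$ or from $k$; say $h\neq k$. By (C), some $t_k\in D_k(R_k)$ together with $s$ forces $k$'s favorite element of $X$. Since $i$ and $k$ are inactive, the outcome is constant on $D(R)$, a contradiction.

  For (b), it remains to consider $X=\{y,z\}$. Suppose $k\neq i$ is active when all agents other than $i$ have preference $Q$, where $y\succ_Q z$. The outcome then depends only on $k$'s strategy and lies in $X$, so some $t_k\in D_k(Q)$ yields $z$. By Lemma~\ref{lem:basic}(a), both $(s,t_k)$ and $(s',t_k)$ force $z$.

  Take a profile $R$ at which $i$ is active and $s$ and $s'$ yield different outcomes, and fix undominated strategies for the agents other than $i$ and $k$. By Lemma~\ref{lem:basic}(b), $k$'s menus against $s$ and $s'$ differ. Both contain $z$, so they are $\{z\}$ and $\{y,z\}$ in some order. Replace $R_k$ by $Q$. By Lemma~\ref{lem:basic}(c), $i$ is active. So $k$ is inactive, and $t_k$ gives $y$ against one of $s$ and $s'$. This is a contradiction.
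\end{proof}

\begin{lemma}\label{lem:full}
  If two distinct elements of $D_i(P)$ have range $A$, then $i$ is the only strategic agent.
\end{lemma}

\begin{proof}
  Let $\ell\neq i$. One of the two agents in Lemma~\ref{lem:equal}(a) differs from $\ell$, and together with $i$ she can force any alternative. So every strategy of $\ell$ has range $A$.

  Suppose $\ell$ is undecided at $Q$, and apply Lemma~\ref{lem:equal}(a) to two elements of $D_\ell(Q)$. This gives distinct agents $j',k'\neq\ell$. At least one of them is not $i$, so there is a profile $R$ with $R_i=P$ and $R_\ell=Q$ at which $j'$ and $k'$ have different favorites. The two applications of Lemma~\ref{lem:equal}(a) show that nobody is active at $R$, so only one alternative occurs. But each of $j'$ and $k'$ has menu $A$ when $\ell$ plays a suitable element of $D_\ell(Q)$. By Lemma~\ref{lem:basic}(b), both favorites occur, a contradiction.
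\end{proof}

For each agent $i$, consider the two-agent system in which $i$ is agent 1 and all the others are merged into agent 2. We call its cells the \textbf{cells of $i$}. By Lemma~\ref{lem:tight}, they are the pairs $(x,y)$ such that $x\neq y$, $i$ cannot force $x$, and $y\in V_i$. Merging the others does not change $Y_i$, so $i$ leads at $(x,y)$ exactly when $y\in Y_i(P)$ for some $P=x\cdots$. Call $i$ \textbf{exceptional} if $|A|=3$, she can force some alternative $a$, and $V_i=A\setminus\{a\}$.

\begin{lemma}\label{lem:leads}
  Suppose the mechanism is of type 2, and $i$ is undecided at $P=x\cdots$.
  \begin{enumerate}
  \item Agent $i$ leads at $(x,y)$ for every $y\in V_i\setminus\{x\}$.
  \item The set $V_i$ is nonempty. Unless $i$ is exceptional, she leads at all of her cells.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We work in the merged system. Agent $i$ cannot force $x$, since a strategy that did so would be dominant at $P$.

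  For (a), suppose instead that agent 2 leads at the cell $(x,y)$, so that $x\in Y_2(Q)$ for some $Q=y\cdots$. By Lemma~\ref{lem:Y}, agent 2 is active at $(P,Q)$ and $x\notin Y_i(P)$. By Lemma~\ref{lem:adjacent}, agent 2 leads at every cell $(x,y')$, so $Y_i(P)$ contains no $y'\neq x$ either. Hence all elements of $D_i(P)$ have the same range. By Lemma~\ref{lem:equal}(b), agent 2 is inactive at $(P,Q)$, a contradiction.

  For (b), by Theorem~\ref{thm:graph} it suffices to find one cell at which $i$ leads. Part (a) provides one unless $V_i\subseteq\{x\}$, so assume this. Every strategy of $i$ then has range $A$ or $A\setminus\{x\}$. By (C), some element of $D_i(P)$ has range $A$. By Lemma~\ref{lem:full}, another element $s$ has range $A\setminus\{x\}$. Thus $x\in Y_i(P)$.

  Take any $z\neq x$. Agent $i$ cannot force any alternative, so $(z,x)$ is a cell. By Lemma~\ref{lem:Y}, for every $Q=x\cdots$ we have $x\notin Y_2(Q)$, and agent 2 is inactive at $(P,Q)$. When $Q=xz\cdots$, every column in $D_2(Q)$ therefore yields $z$ against $s$, so $z\notin Y_2(Q)$. Neither case of Lemma~\ref{lem:leader} can hold for agent 2 at $(z,x)$, so $i$ leads there.
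\end{proof}

The next lemma limits how two different agents can both lead.

\begin{lemma}\label{lem:two}
  Let $i\neq\ell$ have preferences $P$ and $Q$, and let $T=N\setminus\{i,\ell\}$.
  \begin{enumerate}
  \item If $P=x\cdots$ and $Q=y\cdots$, then we cannot have both $y\in Y_i(P)$ and $x\in Y_\ell(Q)$.
  \item Suppose $y\in Y_i(P)\cap Y_\ell(Q)$, $Q=zy\cdots$, and all members of $T$ rank $y$ first at $R_T$. Then $z\in M_\ell(s_i,s_T)$ for every $s_i\in D_i(P)$ with $y\in\ran(s_i)$ and every $s_T\in D(R_T)$. In particular, $z$ occurs at $(P,Q,R_T)$.
  \item Suppose $P=xy\cdots$ and $Q=zy\cdots$, where $x\neq z$, $z\notin V_i$, and $x\notin V_\ell$. Then $y\notin Y_i(P)\cap Y_\ell(Q)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a) and (c), we merge $T$ if it is nonempty. It is then impossible that $i$ is active at some $(P,Q,R_T)$ and $\ell$ is active at some $(P,Q,R'_T)$. This follows from Lemma~\ref{lem:transfer} if $T$ is nonempty, and from (L) otherwise.

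  If (a) failed, then by Lemma~\ref{lem:Y}, $i$ would be active when $T$ ranks $y$ first, and $\ell$ would be active when $T$ ranks $x$ first.

  For (b), $y$ does not occur at $(P,Q,R_T)$. If it did, each of $i$ and $\ell$ could change the outcome by switching to an undominated strategy that omits $y$, so both would be active. By Lemma~\ref{lem:Y}, $y\in M_\ell(s_i,s_T)$. The $Q$-best element of this menu occurs, by Lemma~\ref{lem:basic}(a), so it must be $z$.

  Suppose (c) fails, and let $R_T=y\cdots$. By (b) and its mirror image, both $x$ and $z$ occur at $(P,Q,R_T)$, so some agent is active. By Lemma~\ref{lem:Y}, $i$ would be active if $\ell$ ranked $y$ first. By Lemma~\ref{lem:transfer}, $T$ is therefore not active, so the active agent is $i$ or $\ell$.

  Take $R_T=yz\cdots$. Every $s_i\in D_i(P)$ gives $z$ against some element of $D(Q,R_T)$. This follows from (b) if $y\in\ran(s_i)$, and from Lemma~\ref{lem:basic}(a) and $z\notin V_i$ otherwise. If $i$ were active, the outcome would thus always be $z$, which is absurd. So $\ell$ is active. Symmetrically, $i$ is active when $R_T=yx\cdots$, a contradiction.
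\end{proof}

\begin{lemma}\label{lem:exceptional}
  Of any two strategic agents, at least one is exceptional.
\end{lemma}

\begin{proof}
  Suppose $i\neq\ell$ are strategic and neither is exceptional. By Lemma~\ref{lem:leads}(b), $V_i$ and $V_\ell$ are nonempty, and each agent leads at all of her cells. Suppose there are distinct $y\in V_i$ and $x\in V_\ell$. An agent cannot force what another can veto, so $(x,y)$ is a cell of $i$ and $(y,x)$ is a cell of $\ell$. This contradicts Lemma~\ref{lem:two}(a).

  Hence $V_i=V_\ell=\{y\}$ for some $y$. Then neither agent can force any alternative, and each separates every other alternative from $y$. Choose distinct $x,z\neq y$. By Lemma~\ref{lem:leader}(a), $y\in Y_i(P)\cap Y_\ell(Q)$ for $P=xy\cdots$ and $Q=zy\cdots$. This contradicts Lemma~\ref{lem:two}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  When $|A|\geq 4$, no agent is exceptional. By Lemma~\ref{lem:exceptional}, a strategically simple mechanism then has at most one strategic agent. The converse follows from Fact~\ref{fact:BL}.
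\end{proof}

\section{Mechanisms with three alternatives}\label{sec:three}

We now determine what exceptional agents make possible. Let $A=\{a,b,c\}$ and $T=N\setminus\{1,2\}$. Order the pair $\{a,c\}$ by $a<c$. A \textbf{committee rule} is a nondecreasing function $f:\{a,c\}^T\to\{a,c\}$. If $T$ is empty, it is simply a constant.

\begin{definition}\label{def:sq}
  Let $\cF$ be a possibly empty set of committee rules, none identically $a$, and no two comparable in the pointwise order. In the \textbf{status quo mechanism} for $\cF$, each member of $T$ votes for $a$ or $c$, agent 1 chooses a row of the following table, and agent 2 chooses a column. There is one row $\st{s}_f$ for each $f\in\cF$, and an entry $f$ means that $f$ is applied to the votes.
  \[
    \begin{array}{c|ccccc}
               & \st{a} & \st{ba} & \st{bc} & \st{ca} & \st{cb}\\ \hline
      \st{a}   & a & a & a & a & a\\
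      \st{ba}  & a & b & b & a & b\\
      \st{bc}  & a & b & b & c & b\\
      \st{cb}  & a & b & b & c & c\\
      \st{s}_f & a & a & f & f & f
    \end{array}
  \]
\end{definition}

The table can be read as follows. Agent 1 may impose the status quo $a$. She may instead refer the proposal $c$ to the committee under some rule $f\in\cF$, subject to a veto by agent 2. Or she may pass. In that case agent 2 offers one of the menus $\{a\}$, $\{b\}$, $\{a,c\}$, and $\{b,c\}$, and agent 1 chooses from it.

\begin{theorem}\label{thm:three}
  A reduced mechanism with $|A|=3$ is of type 2 if and only if, after relabeling agents and alternatives, it is equivalent to a status quo mechanism. Every status quo mechanism becomes reduced once duplicates are identified.
\end{theorem}

When $n=2$, either $\cF$ is empty or it consists of the constant $c$, so we recover the two mechanisms of \citet[Proposition~3]{borgers2019}. For larger $n$, the theorem produces further mechanisms of type~2, in which every agent can affect the outcome. For instance, $\cF$ may consist of majority rule.

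\begin{proof}
  Consider first a status quo mechanism, with duplicates identified. Sincere voting is dominant for members of $T$. For agents 1 and 2, the strategies $\st{a}$, $\st{ba}$, and $\st{bc}$ are dominant at $a\cdots$, $bac$, and $bca$ respectively. Column $\st{ca}$ is dominant at $cab$, and $D_2(cba)=\{\st{ca},\st{cb}\}$. Row $\st{cb}$ is undominated at $cba$, as the columns $\st{ba}$ and $\st{cb}$ show. A row that covers $\st{s}_f$ at $cab$ must give $a$ in column $\st{ba}$, so the conditions on $\cF$ make $\st{s}_f$ undominated at $cab$. Thus the mechanism is reduced.

  Agent 1 can be undecided only if she ranks $c$ first, and then rows $\st{ba}$ and $\st{bc}$ are dominated by row $\st{cb}$. Columns $\st{ca}$ and $\st{cb}$ agree on all other rows, so agent 2 is then inactive. By Fact~\ref{fact:BL}, the mechanism is strategically simple. Agent 2 is undecided at $cba$. If $\cF$ is empty, no row is optimal at $cab$ against both $\st{ba}$ and $\st{ca}$. Otherwise, no row is optimal at $cba$ against both $\st{ba}$ and $\st{bc}$ when all of $T$ votes for $c$. So agent 1 is also strategic, and the mechanism is of type~2.

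  Conversely, take any reduced mechanism of type 2 with $|A|=3$.

  \textit{Step 1. The alternatives can be named so that every strategic agent can force $a$, is undecided only when she ranks $c$ first, and leads at $(c,b)$.}

  By Lemma~\ref{lem:exceptional}, some strategic agent $i$ is exceptional. Let $a$ be the alternative she can force, and name the others so that she is undecided at some preference that ranks $c$ first. By Lemma~\ref{lem:leads}(a), she leads at $(c,b)$. Let $\ell$ be another strategic agent. Since $i$ can force $a$, we have $a\notin V_\ell$, and $\ell$ can force neither $b$ nor $c$. By Lemma~\ref{lem:two}(a), $\ell$ does not lead at $(b,c)$.

  Suppose $\ell$ is not exceptional. Then Lemma~\ref{lem:leads}(b) gives $V_\ell=\{b\}$. So $(a,b)$ is a cell of $\ell$, she leads there, and she separates $a$ from $b$. Hence $b\in Y_\ell(abc)$. If $i$ separates $c$ from $b$, then $b\in Y_i(cba)$, contrary to Lemma~\ref{lem:two}(c).

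  If $i$ does not separate $c$ from $b$, then $b\in Y_i(cab)$ by Lemma~\ref{lem:leader}(b). An element of $D_i(cab)$ that omits $b$ also omits $c$, so it forces $a$. Give $i$ the preference $cab$, $\ell$ the preference $abc$, and everyone else $bca$. Some $t\in D_\ell(abc)$ has range $\{a,c\}$. By Lemma~\ref{lem:basic}(a), $t$ gives $c$ against some undominated strategies of the others, so $i$ is active. The strategy that $i$ uses here has $c$ in its range, and hence $b$. By Lemma~\ref{lem:two}(b), $a$ is on $\ell$'s menu. By Lemma~\ref{lem:basic}(b), $\ell$ is active too, a contradiction.

  So $\ell$ is exceptional, and the alternative she can force is $a$. By Lemma~\ref{lem:leads}(a), she is never undecided when she ranks $b$ first. So she is undecided only when she ranks $c$ first, and she leads at $(c,b)$. By Lemmas~\ref{lem:two}(a) and~\ref{lem:leads}(a), $i$ is likewise never undecided when she ranks $b$ first.

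  \textit{Step 2. There are exactly two strategic agents.}

  For a strategic agent $j$, let $P_j=cba$ if she separates $c$ from $b$, and $P_j=cab$ otherwise. By Lemma~\ref{lem:leader}, $b\in Y_j(P_j)$. If $P_j=cab$, then as above $D_j(P_j)$ contains the strategy that forces $a$. This holds for at most one agent, since $c$ occurs when everyone has preference $cab$, and two such agents would both be active there.

  Suppose $i$, $\ell$, and $k$ are distinct strategic agents, where $P_\ell=cba$. Give $i$ and $\ell$ the preferences $P_i$ and $P_\ell$, and everyone else $bac$. By Lemma~\ref{lem:two}(b), $c$ occurs. But $k$'s dominant strategy at $bac$ covers the strategy that forces $a$, so it never yields $c$. This proves Step 2.

  Call the strategic agents 1 and 2, and their strategies rows and columns. Every strategy of a member of $T$ is dominant at some preference. For a row $s$ and a column $t$, let $\rul{s}{t}$ be the rule that maps $R_T$ to the outcome when $T$ plays its dominant strategies. These rules determine the mechanism, and each is strategy-proof. We write $\rul{s}{t}(Q)$ for the value when all members of $T$ have preference $Q$. Changing one preference at a time shows that
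  \begin{equation}\label{eq:unanimity}
    \rul{s}{t}(Q)\text{ is the $Q$-best of the values taken by }\rul{s}{t}.
  \end{equation}
  It also shows that a strategy-proof rule with values in $\{a,c\}$ is a committee rule applied to sincere votes.

  Call a row or column \textbf{open} if its range contains $b$, and \textbf{closed} otherwise. For each of agents 1 and 2, let $\st{a}$, $\st{ba}$, and $\st{bc}$ denote her dominant strategies at $a\cdots$, $bac$, and $bca$. The last two may coincide. Both yield $b$ exactly when $b$ is on her menu, and $\st{ba}$ never yields $c$.

  \textit{Step 3. The two agents can be labeled so that $P_2=cba$, and some open row $s^*\in D_1(P_1)$ satisfies}
  \begin{equation}\label{eq:forcec}
    \rul{s^*}{t}\equiv c\quad\text{for every } t\in D_2(cba).
  \end{equation}

  Choose the labels so that $P_2=cba$, and consider the profile with preferences $P_1$ and $P_2$ at which all members of $T$ have preference $bac$. We may assume that agent 2 is inactive there. If $P_1=cab$, this holds because $D_1(P_1)$ contains a row that forces $a$. If $P_1=cba$, we exchange the labels if necessary. Let $s^*$ be any open row in $D_1(P_1)$. By Lemmas~\ref{lem:two}(b) and~\ref{lem:basic}(b), $\rul{s^*}{t}(bac)=c$ for every $t\in D_2(cba)$. Now \eqref{eq:unanimity} gives \eqref{eq:forcec}.

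  \textit{Step 4. For every open column $t$, $\rul{\st{ba}}{t}=\rul{\st{bc}}{t}\equiv b$. For every open row $s$, $\rul{s}{\st{ba}}=\rul{s}{\st{bc}}\equiv b$.}

  Let $\phi=\rul{\st{ba}}{t}$ and $\psi=\rul{\st{bc}}{t}$. They equal $b$ on the same nonempty set of profiles, and $\phi$ never equals $c$. By \eqref{eq:unanimity}, $\phi(cba)=b$. So $\psi(cba)=b$, and $\psi$ never equals $c$ either.

  Suppose $c\in\ran(t)$. By \eqref{eq:unanimity}, $\rul{s}{t}(cab)=c$ for some row $s$. Since $\st{bc}$ is dominant at $bca$, we have $\psi(cab)\neq a$, and so $\psi(cab)=b$. Then $\phi(cab)=b$, and \eqref{eq:unanimity} gives $\phi=\psi\equiv b$.

  Otherwise $\ran(t)=\{a,b\}$. Then $t$ is covered at every preference by column $\st{a}$ or column $\st{ba}$. Since the mechanism is reduced, $t=\st{ba}$. So $\rul{\st{bc}}{\st{bc}}$ equals $b$ at the same profiles as $\psi$. In particular it equals $b$ at $cba$, so it never equals $c$. Some row and column together force $c$, by \eqref{eq:forcec}, and each is covered at $bca$ by the strategy $\st{bc}$. So $\rul{\st{bc}}{\st{bc}}$ never equals $a$. Again $\phi=\psi\equiv b$.

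  We used \eqref{eq:forcec} only in a form that is symmetric in the two agents, so the same argument applies to open rows.

  \textit{Step 5. The mechanism is equivalent to a status quo mechanism.}

  By \eqref{eq:forcec}, $c$ is always on agent 1's menu against a column in $D_2(cba)$. Hence agent 2 is inactive whenever she has preference $cba$ and agent 1 ranks $c$ first; otherwise agent 1 would be inactive and would always obtain $c$. Call the elements of $D_1(cab)\cup D_1(cba)$ \textbf{$c$-rows}. By Lemma~\ref{lem:basic}(b), against a $c$-row, every column in $D_2(cba)$ yields the $cba$-best element of agent 2's menu.

  Every row is $\st{a}$, $\st{ba}$, $\st{bc}$, or a $c$-row. Against the rows $\st{ba}$ and $\st{bc}$, an open column in $D_2(cba)$ yields $b$ and $b$, by Step 4. A closed column in $D_2(cba)$ gives agent 1 the menu $\{a,c\}$, so it yields $a$ and $c$. There are no duplicates and $b\in Y_2(cba)$, so $D_2(cba)$ consists of one open column and one closed column. Call them $\st{cb}$ and $\st{ca}$.

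  Let $s$ be an open $c$-row. By Step 4, $b$ is always on agent 2's menu. The closed column $\st{ca}$ attains the $cba$-best element of this menu, which must therefore be $c$. So $s$ has the entries of row $\st{cb}$ in the table. There is such a row, namely $s^*$.

  Let $s$ be a closed $c$-row. Then $f=\rul{s}{\st{ca}}$ is a committee rule, and agent 2's menu is $\{a,f(R_T)\}$. So $s$ has the entries of row $\st{s}_f$.

  These entries show that against every row, column $\st{ca}$ attains the $cab$-best element of agent 2's menu. So it is dominant at $cab$, and there are no further columns. Let $\cF$ be the set of committee rules that arise from closed $c$-rows other than $\st{a}$. None is identically $a$, since there are no duplicates. No two are comparable, since the row with the smaller rule would be dominated whenever $c$ is ranked first. Finally, the outcome depends on the preferences of $T$ only through their comparisons of $a$ with $c$, so their strategies can be identified with votes.
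\end{proof}

A mechanism is \textbf{anonymous} if all agents have the same strategy set and permuting their strategies never changes the outcome.

\begin{corollary}
  Suppose a reduced mechanism with $|A|\geq 3$ is anonymous and strategically simple. Then $n=2$, $|A|=3$, and up to relabeling the mechanism is the status quo mechanism for $\cF=\{c\}$.
\end{corollary}

\begin{proof}
  By anonymity, either all agents are strategic or none is. If none is, then dominant strategies define an anonymous strategy-proof rule onto $A$, contrary to Fact~\ref{fact:GS}. If all are, then Theorems~\ref{thm:four} and~\ref{thm:three} give $|A|=3$ and $n=2$. The set $\cF$ cannot be empty, since then only agent 2 would have a strategy with range $\{a,c\}$.
\end{proof}

This mechanism is indeed anonymous, once row $\st{s}_c$ is given the name $\st{ca}$.

\section{Mechanisms with two alternatives}\label{sec:two}

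Finally, let $A=\{0,1\}$. We identify a preference with its favorite alternative, so a profile is a vector $v\in\{0,1\}^N$. We order these vectors coordinatewise.

\begin{definition}
  Partition $\{0,1\}^N$ into possibly empty sets $Z_0,Z_1,W_1,\dots,W_n$, such that $Z_0$ is closed downward, $Z_1$ is closed upward, and no element of $W_i$ is comparable to an element of $W_j$ for $j\neq i$. For each $i$, let $\Phi_i$ be a nonempty finite family of nondecreasing functions $W_i\to\{0,1\}$. In the corresponding \textbf{divided delegation}, each agent submits a vote $v_i$ and a function $\phi_i\in\Phi_i$. The outcome is $0$ if $v\in Z_0$, is $1$ if $v\in Z_1$, and is $\phi_i(v)$ if $v\in W_i$.
\end{definition}

For example, let $n=4$. If agents 1 and 2 vote alike, their vote prevails. Otherwise, whichever of them voted for $1$ decides whether to follow the vote of agent 3 or of agent 4. This is a divided delegation in which agents 1 and 2 are both strategic.

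\begin{theorem}\label{thm:two}
  A reduced mechanism with $|A|=2$ is strategically simple if and only if it is equivalent to a divided delegation.
\end{theorem}

\begin{proof}
  In a divided delegation, the outcome is nondecreasing in $v$ when the functions $\phi_i$ are held fixed. So every strategy is covered by the sincere vote with the same function, and every undominated strategy is sincere or duplicates a sincere one. Given the votes, at most one agent's function matters. By Fact~\ref{fact:BL}, an equivalent reduced mechanism is strategically simple.

  Conversely, take a reduced, strategically simple mechanism. Let $W_i$ be the set of profiles at which $i$ is active, and let $Z_x$ be the set at which only $x$ occurs. These sets partition $\{0,1\}^N$. Suppose $v\in Z_1$ and $v_j=0$. By Lemma~\ref{lem:basic}(b), $j$'s menu is $\{1\}$ against every element of $D(v_{-j})$, so raising $v_j$ keeps the profile in $Z_1$. Thus $Z_1$ is closed upward, and likewise $Z_0$ is closed downward.

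  Suppose $v\in W_i$ and $v'\in W_j$ differ in a single coordinate $k$, where $i\neq j$. By Lemma~\ref{lem:transfer}, $k\in\{i,j\}$; say $k=i$. Since $i$ is active at $v$, her menu is $\{0,1\}$ against every element of $D(v_{-i})$. She is inactive at $v'$, so only her favorite occurs there, contrary to $v'\in W_j$. Hence no such pair exists. Any two comparable profiles outside $Z_0\cup Z_1$ are joined by an increasing path that changes one coordinate at a time. This path avoids $Z_0\cup Z_1$, so it lies in a single $W_i$.

  Consider the pairs $(s_i^0,s_i^1)\in D_i(0)\times D_i(1)$ such that $g(s_i^0,\cdot)\leq g(s_i^1,\cdot)$. By (C), every element of $D_i(0)$ is the first member of such a pair, and every element of $D_i(1)$ is the second member of one. For each pair, define $\phi(v)$, for $v\in W_i$, to be the outcome that $s_i^{v_i}$ yields at $v$. Raising coordinate $i$ within $W_i$ cannot lower $\phi$, by the choice of the pair. Raising another coordinate within $W_i$ cannot lower $\phi$, by Lemma~\ref{lem:basic}(b). By the previous paragraph, $\phi$ is nondecreasing.

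  Let $\Phi_i$ be the family of these functions, indexed by the pairs. The map $(v_i,\phi)\mapsto s_i^{v_i}$ is onto $S_i$, and these maps carry the outcome function of the resulting divided delegation to $g$. So the two mechanisms are equivalent.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:four}--\ref{thm:two} together describe all strategically simple voting mechanisms. Apart from delegation, there are only
\begin{itemize}
\item the status quo mechanisms, which have three outcomes,
\item and the divided delegations, which have two.
\end{itemize}
With four or more outcomes, a designer who wants to spare every agent from higher-order reasoning must give dominant strategies to all agents but one.

These results concern finite, deterministic mechanisms, with all strict preferences and all beliefs allowed. The proofs move alternatives freely within an agent's ranking, so they do not apply as they stand to single-peaked preferences or to the allocation of private goods. It would be useful to know whether the connected components of a suitable conflict graph also govern who leads in those settings. We also leave open how much the designer gains from lotteries, or from assuming that agents regard each other's preferences as independent.

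\end{document}
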